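\documentclass[11pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{MainIntro}{Theorem \ref{main}}
\newtheorem*{ClassIntro}{Theorem \ref{classification}}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\dist{\operatorname{dist}}
\def\Hom{\operatorname{Hom}}
\def\SL{\operatorname{SL}}
\def\supp{\operatorname{supp}}
\def\Real{\operatorname{Re}}

\begin{document}

\title[Property (T) and Cosystolic Expansion]{Property (T) Does Not Imply Cosystolic Expansion}
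\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite covers of a finite complex with Kazhdan fundamental group are known to have large mod 2 cosystoles, and to satisfy a uniform linear cofilling inequality for integral 1-cochains in the $\ell^1$-norm. We show that they need not be cosystolic expanders over $\F_2$, or over $\F_p$ for any given prime $p$. In our examples a single 2-cell is a coboundary mod $p$, while each of its primitives is nonzero on a fixed proportion of the edges. With a bounded number of 2-cells in place of one, the group can be taken torsion-free and hyperbolic. We also prove that torsion in the coefficients is the only obstruction: property (T) implies expansion in the Hamming norm over an abelian group $M$ if and only if $M$ is torsion-free.

\bigskip

\noindent 2020 Mathematics Subject Classification: 20F65; 22D55, 05E45, 94B05.

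\bigskip

\noindent Key words: Property (T), cosystolic expansion, cofilling inequalities, expander codes.
\end{abstract}

\maketitle

\section{Introduction}

A cofilling inequality bounds the size of the smallest solution $b$ of an equation $\delta b = c$ in terms of the size of the coboundary $c$. For 0-cochains, a linear inequality of this kind is the usual edge expansion of a graph. Its analogue for cochains of higher degree, with coefficients in $\F_2$ and with size measured by counting cells, was introduced by Linial and Meshulam \cite{LM} and by Gromov \cite{Gromov}. The version most often used for complexes of bounded degree is \emph{cosystolic expansion}, which consists of two conditions. The first is a uniform linear cofilling inequality, also called cocycle expansion. The second is a lower bound on the cosystole: a cocycle that is not a coboundary must be nonzero on a fixed proportion of the cells. Cosystolic expansion implies Gromov's topological overlap property \cite{DKW}. We refer to Lubotzky \cite{Lub} for a survey, and we will only be concerned with 1-cochains.

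The standard source of expander graphs is Kazhdan's property (T). If a finite complex $K$ has a Kazhdan fundamental group, then the 1-skeleta of its finite connected covers expand uniformly. Cosystolic expanders of bounded degree were much harder to find. They were first constructed by Kaufman, Kazhdan and Lubotzky \cite{KKL} in dimension two and by Evra and Kaufman \cite{EK} in all dimensions; see \cite{DD} for general coefficients, and \cite{CL,OAI} for examples whose cohomology also vanishes. The complexes of \cite{KKL,EK} come from Kazhdan groups, but the proofs use much more than property (T), namely strong expansion of the links in a complex of higher dimension.

Two later results showed that property (T) by itself does control 1-cochains. Chapman and Lubotzky \cite[Section 4]{CL} proved that it gives the required lower bound on the mod 2 cosystoles of all finite covers of $K$, which is one of the two conditions above. Bader and Sauer \cite[Sections 2 and 3]{BS} proved that it gives the other condition, a uniform linear cofilling inequality, when the coefficients are $\R$ or $\Z$ and size is measured by the $\ell^1$-norm. They deduced waist inequalities in codimension two, and they discuss the relations between expansion over $\R$, over $\Z$ and over finite fields in \cite{BSsurvey}.

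This leaves the question of whether property (T) also gives the cofilling inequality mod 2, so that the finite covers of every such $K$ would be cosystolic expanders in the original sense. We answer this question negatively, for every prime. Here $|c|$ is the number of cells on which a cochain $c$ is nonzero, and distance is measured in the same way.

\begin{MainIntro}
Let $p$ be a prime. There is a torsion-free hyperbolic group $H$ with property (T) such that the following holds for every finite connected 2-complex $K$ with $\pi_1(K) \cong H$. There are constants $C,c>0$, regular covers $Y_k$ of $K$ whose degrees $N_k$ are powers of $p$ tending to infinity, and cochains $b_k \in C^1(Y_k;\F_p)$ such that
$$|\delta b_k| \leq C \qquad \text{and} \qquad \dist\bigl(b_k, Z^1(Y_k;M)\bigr) \geq cN_k$$
for every abelian group $M$ containing $\F_p$.
\end{MainIntro}

Up to constants this is the largest possible failure, since $Y_k$ has only $O(N_k)$ edges. In particular no nonlinear inequality holds either: the proportion of 2-cells on which $b_k$ violates the cocycle condition tends to zero, and its relative distance from the cocycles does not. If hyperbolicity is not required, we give an explicit presentation for which $|\delta b_k|=1$ and $c = 1/2$. Becker and Lubotzky \cite{BL} proved a related negative result, that infinite sofic Kazhdan groups are not stable in permutations. Their almost-actions are obtained by deleting a point from an action, and are not given by cochains on a cover.

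The examples are built from error-correcting codes. The expander codes of Tanner \cite{Tanner} and of Sipser and Spielman \cite{SS} have no nonzero words of small weight. If the parity checks of such a code are linearly independent, then any one of them can be violated while all the others hold. Ben-Sasson, Harsha and Raskhodnikova \cite{BHR} used this combination of distance and independence to show that random low-density codes are not locally testable. We write the checks of an expander code as relators of a group. An operator version of the distance bound then proves that the group has property (T), and the checks are independent in a suitable tower of covers of $p$-power degree.

It is natural to ask whether the difference between Theorem~\ref{main} and the theorem of Bader and Sauer comes from the coefficients or from the norm. An $\ell^1$-inequality gives no bound in terms of the number of cells, because a coboundary with small support may have very large values. We show that the difference comes from the coefficients.

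\begin{ClassIntro}
For an abelian group $M$, the following are equivalent.
\begin{enumerate}
\item For every finite connected 2-complex $K$ with Kazhdan fundamental group, there is a constant $C$ such that $\dist(b,Z^1(Y;M)) \leq C|\delta b|$ for all finite connected covers $Y$ of $K$ and all $b \in C^1(Y;M)$.
\item $M$ is torsion-free.
\end{enumerate}
\end{ClassIntro}

Along the way we prove that, for all $M$, property (T) gives the inequality for cochains supported on a small proportion of the edges (Proposition~\ref{small}). Our examples do not decide the mod $p$ question for particular families such as arithmetic lattices; see the remark that closes Section 6.

Section 2 fixes notation and states the results that we quote.

In Section 3, we choose two Reed--Solomon codes, use them to enlarge a congruence subgroup of $\SL_3(\Z)$, and prove that the resulting finitely presented group has property (T).

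In Section 4, we add one more relator and construct the cochains whose coboundary is a single 2-cell.

Section 5 shows that these cochains can be transferred to any finite complex whose fundamental group maps onto our group with finitely generated kernel.

Section 6 combines the preceding three sections to prove Theorem~\ref{main}.

In Section 7, we prove the positive results and deduce Theorem~\ref{classification}.

\section{Preliminary Definitions and Notation}

By a \emph{2-complex} we mean a CW complex of dimension at most two whose 2-cells are attached along edge loops. This includes two-dimensional simplicial complexes. Coefficient groups $M$ are abelian and are written additively. For a finite 2-complex $Y$, we write $C^i(Y;M)$, $Z^i(Y;M)$ and $B^i(Y;M)$ for the cellular cochains, cocycles and coboundaries. The \emph{Hamming norm} $|c|$ of a cochain is the number of cells on which it is nonzero, and $\dist(c,Z) = \min\{|c-z| : z \in Z\}$ for a set $Z$ of cochains.

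\begin{Def} \label{expands}
A finite connected 2-complex $K$ \emph{expands over $M$} if there is a constant $C$ such that
$$\dist\bigl(b,Z^1(Y;M)\bigr) \leq C|\delta b|$$
for every finite connected cover $Y$ of $K$ and every $b \in C^1(Y;M)$.
\end{Def}

The left side is the least norm of a cochain with the same coboundary as $b$. It is common to divide norms by the number of cells. For covers of a fixed complex this only changes the constant.

Suppose that $K$ is the presentation complex of a finite presentation $\langle S \mid R\rangle$ of a group $G$. A connected cover $Y$ of degree $N$ is given by a transitive right action of $G$ on its vertex set $V$, where $|V|=N$. It has an edge $(v,s)$ from $v$ to $vs$ for each $v \in V$ and $s \in S$, and a 2-cell $(v,r)$ for each $v \in V$ and $r \in R$. Given $b \in C^1(Y;M)$ and a word $w$, let $b(v,w)$ be the signed sum of $b$ along the path that starts at $v$ and is labeled by $w$. This depends only on the image of $w$ in the free group on $S$, and
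$$b(v,ww') = b(v,w) + b(vw,w'), \qquad \delta b(v,r) = b(v,r).$$
If $w$ fixes $vu$, then $b(v,uwu^{-1}) = b(vu,w)$.

\begin{Lemma} \label{area}
If $w$ is freely equal to a product of $j$ conjugates of elements of $R^{\pm 1}$, then $b(v,w) = 0$ for all but at most $j|\delta b|$ vertices $v$.
\end{Lemma}

\begin{proof}
If $w = \prod_{i=1}^j u_ir_i^{\pm1}u_i^{-1}$, then $b(v,w) = \sum_i \pm\delta b(vu_i,r_i)$. Each summand is nonzero for at most $|\delta b|$ values of $v$.
\end{proof}

A discrete group has \emph{property (T)}, or is \emph{Kazhdan}, if each of its unitary representations with almost invariant vectors has a nonzero invariant vector. Kazhdan groups are finitely generated. The property passes to quotients, to subgroups of finite index and to extensions, and $\SL_3(\Z)$ has it \cite[Chapter 1]{BHV}. Given a finite generating set $S$ with $n \geq 1$ elements, let
$$\Delta = \sum_{s \in S}(1-s)^*(1-s) = \sum_{s \in S}(2-s-s^{-1}).$$
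In every unitary representation $0 \leq \Delta \leq 4n$, and the kernel of $\Delta$ is the space of invariant vectors.

\begin{Th}[Ozawa \cite{Ozawa}] \label{ozawa}
If $G$ is Kazhdan, then there are $\kappa>0$ and $x_1,\dots,x_l \in \R[G]$ such that $\Delta^2 - \kappa\Delta = \sum_i x_i^*x_i$ in $\R[G]$.
\end{Th}

This contains the usual spectral gap: in every unitary representation, $\Delta \geq \kappa$ on the orthogonal complement of the invariant vectors. Since $\Delta$ is itself a sum of squares, we may decrease $\kappa$, and we always take $\kappa \leq 1$. Before Section 7 we only need the spectral gap, in the following form.

\begin{Lemma} \label{average}
Let $\Gamma$ be a Kazhdan group. There are an odd integer $d \geq 3$ and elements $s_1,\dots,s_d \in \Gamma$, not necessarily distinct, such that in every unitary representation of $\Gamma$,
$$\Bigl\| \frac1d\sum_{i=1}^d s_i - \Pi \Bigr\| \leq \frac14,$$
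where $\Pi$ is the orthogonal projection onto the invariant vectors.
\end{Lemma}

\begin{proof}
The element $1 - \Delta/(4n+1)$ is the average of a list of $4n+1$ group elements. It fixes the invariant vectors, and on their orthogonal complement it lies between $0$ and $1-\kappa/(4n+1)$. Its $j$th power is the average of a list of $d=(4n+1)^j$ elements, and satisfies the inequality when $j$ is large.
\end{proof}

We will pass to a hyperbolic group by means of the following version of the Rips construction.

\begin{Th}[Ollivier and Wise \cite{OW}] \label{rips}
For every finitely presented group $G$, there are a torsion-free hyperbolic group $H$ and a surjection $H \to G$ whose kernel has property (T).
\end{Th}

\section{A Kazhdan Group Built from Two Codes}

Fix a prime $p$, and let $\Gamma$ be the kernel of $\SL_3(\Z) \to \SL_3(\Z/p)$. This is a finitely presented Kazhdan group. Fix $s_1,\dots,s_d \in \Gamma$ as in Lemma~\ref{average}, and write $d = 2m+1$.

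We need two linear codes of length $d$ that have large distance and a small intersection. Let $q>d$ be a power of $p$, and let $\alpha_1,\dots,\alpha_d$ be distinct nonzero elements of $\F_q$. Define subspaces of $\F_q^d$ by
\begin{align*}
\cC &= \{ (h(\alpha_i))_{i} : h \in \F_q[X],\ \deg h \leq m\},\\
\cC' &= \{ (\alpha_i^m h(\alpha_i))_{i} : h \in \F_q[X],\ \deg h \leq m\}.
\end{align*}

\begin{Lemma} \label{codes}
The codes $\cC$ and $\cC'$ have the following properties.
\begin{enumerate}
\item Every nonzero element of $\cC$ or $\cC'$ has more than $d/2$ nonzero coordinates.
\item $\dim \cC + \dim \cC' = d+1$.
\item If $x \in \cC \cap \cC'$ and $x_1 = 0$, then $x=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A nonzero polynomial of degree at most $m$ is nonzero at $m+1$ or more of the points $\alpha_i$. This proves (1), and shows that both codes have dimension $m+1$, which gives (2). For (3), suppose that $x_i = h(\alpha_i) = \alpha_i^m h'(\alpha_i)$ for all $i$, where $h$ and $h'$ have degree at most $m$. Then $h - X^mh'$ has degree at most $2m$ and has $2m+1$ roots. So $h = X^mh'$, and $h'$ is constant. If $x_1 = 0$, this constant is zero.
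\end{proof}

Let $L = \Hom(\cC,\F_p)$ and $L' = \Hom(\cC',\F_p)$ be the groups of additive homomorphisms. They are finite elementary abelian $p$-groups. By duality, every homomorphism $L \to \F_p$ has the form $a \mapsto a(x)$ for a unique $x \in \cC$, and likewise for $L'$. For $1 \leq i \leq d$ and $\lambda \in \Hom(\F_q,\F_p)$, let $a_i(\lambda) \in L$ and $a_i'(\lambda) \in L'$ be the maps $x \mapsto \lambda(x_i)$.

\begin{Def}
Let $\Lambda$ be the quotient of $\Gamma * L * L'$ by the relations
\begin{align}
[a,\, s_ia's_i^{-1}] &= 1, \label{commute}\\
a_i(\lambda) &= s_i\,a_i'(\lambda)\,s_i^{-1}, \label{glue}
\end{align}
for all $1 \leq i \leq d$, $a \in L$, $a' \in L'$ and $\lambda \in \Hom(\F_q,\F_p)$.
\end{Def}

We give $\Lambda$ the following finite presentation. Start with a finite presentation of $\Gamma$ and choose a word for each $s_i$. Add the elements of $L$ and $L'$ as generators, and add their multiplication tables and the relations \eqref{commute} and \eqref{glue} as relators.

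In the proof of the next proposition, spectral projections of $L$ and $L'$ play the part that the support of a codeword plays in \cite{SS}. The relations \eqref{commute} are there so that two such projections can be intersected by multiplying them.

\begin{Prop} \label{kazhdan}
The group $\Lambda$ has property (T).
\end{Prop}

\begin{proof}
Let $\Lambda$ act unitarily on a Hilbert space $\cH$, and let $\Pi$ be the orthogonal projection onto the space $\cH^\Gamma$ of $\Gamma$-invariant vectors. Let $\omega$ be a primitive complex $p$th root of unity. The characters of $L$ are the maps $a \mapsto \omega^{a(x)}$ for $x \in \cC$. Let $P_x$ be the projection onto the corresponding eigenspace, and put
$$P = \sum_{x \neq 0}P_x, \qquad E_i = \sum_{x \,:\, x_i \neq 0}P_x.$$
Then $1-P$ is the projection onto the vectors fixed by $L$, and $1-E_i$ is the projection onto the vectors fixed by $a_i(\lambda)$ for all $\lambda$. Define $P'$ and $E_i'$ from $L'$ in the same way. By Lemma~\ref{codes}(1),
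\begin{equation} \label{lower}
\frac1d\sum_i E_i \geq \frac12 P, \qquad \frac1d\sum_i E_i' \geq \frac12 P'.
\end{equation}
By \eqref{glue}, $E_i = s_iE_i's_i^{-1}$. Hence $E_i$ lies below both $P$ and $s_iP's_i^{-1}$. These two projections commute by \eqref{commute}, so their product is the projection onto the intersection of their ranges. Therefore
\begin{equation} \label{upper}
E_i \leq P s_iP's_i^{-1}.
\end{equation}

Let $J$ be the positive operator on $\cH^\Gamma$ given by $J\xi = \Pi(P+P')\xi$, so that $\langle J\xi,\xi\rangle = \|P\xi\|^2 + \|P'\xi\|^2$. We will show that $J$ has a spectral gap. Let $\xi \in \cH^\Gamma$. Since the $s_i$ fix $\xi$, we may put
$$e = \frac1d\sum_i\langle E_i\xi,\xi\rangle = \frac1d\sum_i\langle E_i'\xi,\xi\rangle.$$
Averaging the two inequalities in \eqref{lower} gives $e \geq \frac14\langle J\xi,\xi\rangle$. On the other hand, \eqref{upper} and Lemma~\ref{average} give
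\begin{align*}
e \leq \Bigl\langle \frac1d\sum_i s_iP'\xi,\ P\xi\Bigr\rangle
&\leq \Real\langle \Pi P'\xi,\Pi P\xi\rangle + \frac14\|P\xi\|\,\|P'\xi\| \\
&\leq \frac14\|J\xi\|^2 + \frac18\langle J\xi,\xi\rangle.
\end{align*}
The last step uses $4\Real\langle x,y\rangle \leq \|x+y\|^2$ and $2\|x\|\|y\| \leq \|x\|^2+\|y\|^2$. Comparing the two bounds on $e$, we find that $J^2 \geq \frac12 J$. So the spectrum of $J$ does not meet the interval $(0,\frac12)$.

Suppose that $\cH$ has no nonzero $\Lambda$-invariant vector. A vector in the kernel of $J$ is fixed by $\Gamma$, $L$ and $L'$, so this kernel is zero. By the spectral theorem,
\begin{equation} \label{gap}
\|P\xi\|^2 + \|P'\xi\|^2 \geq \frac12\|\xi\|^2 \qquad \text{for all } \xi \in \cH^\Gamma.
\end{equation}
Suppose also that $(\xi_j)$ is a sequence of almost invariant unit vectors for $\Lambda$. The spectral gap of $\Gamma$ gives $\|\Pi\xi_j - \xi_j\| \to 0$. Since $1-P$ and $1-P'$ are the averages over the finite groups $L$ and $L'$, we have $\|P\xi_j\| \to 0$ and $\|P'\xi_j\| \to 0$. Then $\Pi\xi_j$ violates \eqref{gap} for large $j$, a contradiction.
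\end{proof}

\section{Cochains Whose Coboundary Is a Single Cell}

For $k \geq 1$, let $Q_k$ be the image of $\Gamma$ in $\SL_3(\Z/p^{k+1})$. It is a $p$-group of order $p^{8k}$. In this section we fix $k$ and write $Q = Q_k$ and $N = |Q|$. We use the same letters for elements of $\Gamma$ and their images in $Q$.

\begin{Def}
A pair of functions $f\colon Q \to \cC$ and $f'\colon Q \to \cC'$ is \emph{matched} if
$$f(g)_i = f'(gs_i)_i \qquad \text{for all } g \in Q \text{ and } 1 \leq i \leq d.$$
\end{Def}

The matched pairs form a Tanner code on a bipartite Cayley graph of $Q$. The first lemma below is the standard distance bound for such a code \cite{SS}. The second says that one coordinate of $f$ can nevertheless be prescribed freely at every element of $Q$. This is the only place where we use that $Q$ is a $p$-group.

\begin{Lemma} \label{distance}
If $(f,f')$ is a nonzero matched pair, then $|\supp f| + |\supp f'| \geq N/2$.
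\end{Lemma}

\begin{proof}
Let $U$ and $U'$ be the two supports and let $u = |U|+|U'| > 0$. Let $de$ be the number of pairs $(g,i)$ with $f(g)_i \neq 0$, which is also the number of pairs with $f'(g)_i \neq 0$. Lemma~\ref{codes}(1) gives $e \geq u/4$. If $f(g)_i \neq 0$, then $g \in U$ and $gs_i \in U'$. Apply Lemma~\ref{average} to the indicator functions of $U$ and $U'$ in the right regular representation on $\ell^2(Q)$. We obtain
$$\frac u4 \leq e \leq \frac{|U||U'|}{N} + \frac14\sqrt{|U||U'|} \leq \frac{u^2}{4N} + \frac u8.$$
Hence $u \geq N/2$.
\end{proof}

\begin{Lemma} \label{prescribe}
For every function $y\colon Q \to \F_q$, there is a unique matched pair $(f,f')$ with $f(g)_1 = y(g)$ for all $g \in Q$.
\end{Lemma}

\begin{proof}
Define a linear map $\Phi\colon (\cC \oplus \cC')^Q \to (\F_q^d \oplus \F_q)^Q$ by
$$\Phi(f,f')(g) = \Bigl( \bigl(f(g)_i - f'(gs_i)_i\bigr)_{1 \leq i \leq d},\ f(g)_1 \Bigr).$$
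It suffices to show that $\Phi$ is bijective. By Lemma~\ref{codes}(2), its domain and target have the same dimension, so we only need to prove that it is injective.

The group $Q$ acts on both spaces by left translation, and $\Phi$ commutes with this action. Suppose that $\ker\Phi \neq 0$. Then the cardinality of $\ker\Phi$ is divisible by $p$, and so is the size of every orbit that is not a fixed point. Hence the number of fixed points in $\ker\Phi$ is divisible by $p$, and there is a nonzero one. A fixed point is a pair of constant functions, with values $x \in \cC$ and $x' \in \cC'$ say. It lies in $\ker\Phi$ only if $x = x'$ and $x_1 = 0$. By Lemma~\ref{codes}(3) it is then zero, a contradiction.
\end{proof}

Fix a nonzero $\lambda_0 \in \Hom(\F_q,\F_p)$. Let $G_0$ be the group obtained from $\Lambda$ by adding the single relator
$$r_0 = a_1(\lambda_0),$$
and let $K_0$ be its presentation complex. By Proposition~\ref{kazhdan}, $G_0$ has property (T). Sending $L$ and $L'$ to the identity defines a surjection $G_0 \to \Gamma$. Let $X_k$ be the regular cover of $K_0$ corresponding to the composition $G_0 \to \Gamma \to Q$. Its vertex set is $Q$, and each of its edges labeled by an element of $L$ or $L'$ is a loop.

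\begin{Prop} \label{one cell}
There is a cochain $b \in C^1(X_k;\F_p)$ such that $|\delta b| = 1$ and $\dist(b,Z^1(X_k;M)) \geq N/2$ for every abelian group $M$ containing $\F_p$.
\end{Prop}

\begin{proof}
Choose $t \in \F_q$ with $\lambda_0(t) = 1$. By Lemma~\ref{prescribe}, there is a matched pair $(f,f')$ with $f(1)_1 = t$ and $f(g)_1 = 0$ for $g \neq 1$. Let $b$ be zero on the edges labeled by generators of $\Gamma$, and put
$$b(g,a) = a(f(g)), \qquad b(g,a') = a'(f'(g)) \qquad (g \in Q,\ a \in L,\ a' \in L').$$

We evaluate $\delta b$ on each kind of 2-cell. It vanishes on the relators of $\Gamma$. It vanishes on the multiplication tables because $b(g,\cdot)$ is additive on $L$ and on $L'$. It vanishes on \eqref{commute} because $a$ and $s_ia's_i^{-1}$ both label closed paths at every vertex, so each is traversed once in each direction. The values of $b$ on the two sides of \eqref{glue}, read from $g$, are $\lambda(f(g)_i)$ and $\lambda(f'(gs_i)_i)$. These agree since the pair is matched. Finally, $\delta b(g,r_0) = \lambda_0(f(g)_1)$ is 1 if $g=1$ and is 0 otherwise. Thus $|\delta b| = 1$.

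Now let $c \in C^1(X_k;M)$ be any cochain with $\delta c = \delta b$. We must show that $|c| \geq N/2$. Since $\delta c$ vanishes on the multiplication tables, $c(g,\cdot)$ restricts to homomorphisms $L \to M$ and $L' \to M$. Their images lie in the $\F_p$-vector space $M[p] = \{x \in M : px = 0\}$. Choose a linear retraction $\pi\colon M[p] \to \F_p$. By duality there are $h(g) \in \cC$ and $h'(g) \in \cC'$ such that
$$\pi(c(g,a)) = a(h(g)), \qquad \pi(c(g,a')) = a'(h'(g)) \qquad (a \in L,\ a' \in L').$$
Since $\delta c$ vanishes on \eqref{glue},
$$c(g,a_i(\lambda)) = c(g,s_ia_i'(\lambda)s_i^{-1}) = c(gs_i,a_i'(\lambda)).$$
So $\lambda(h(g)_i) = \lambda(h'(gs_i)_i)$ for all $\lambda$, and $(h,h')$ is matched. It is nonzero, because $\lambda_0(h(1)_1) = \pi(\delta c(1,r_0)) = 1$. At each vertex in $\supp h$, the cochain $c$ is nonzero on some loop labeled by an element of $L$, and similarly for $\supp h'$ and $L'$. Lemma~\ref{distance} now gives $|c| \geq N/2$.
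\end{proof}

\section{Transferring Cochains to Other Complexes}

The complex $K_0$ was chosen to make the computation in Section 4 transparent. The following lemma shows that the failure of expansion does not depend on this choice, and that it survives in extensions with finitely generated kernel. The point is that a cocycle on a cover of the new complex either vanishes on the kernel at every vertex or does so at none.

\begin{Lemma} \label{transfer}
Let $G = \langle S \mid R\rangle$ be a finite presentation, let $K$ be a finite connected 2-complex, and let $\phi\colon \pi_1(K) \to G$ be a surjection with finitely generated kernel. There is a constant $C$ with the following property. Let $X$ be a connected cover of the presentation complex of finite degree $N$, with vertex set $V$, and let $Y$ be the cover of $K$ given by the action of $\pi_1(K)$ on $V$ through $\phi$. Then for each $b \in C^1(X;\F_p)$ there is $b' \in C^1(Y;\F_p)$ such that $|\delta b'| \leq C|\delta b|$ and
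$$C\Bigl(\dist\bigl(b',Z^1(Y;M)\bigr) + |\delta b|\Bigr) \geq \min\Bigl(N,\ \dist\bigl(b,Z^1(X;M)\bigr)\Bigr)$$
for every abelian group $M$ containing $\F_p$.
\end{Lemma}

\begin{proof}
Choose a spanning tree $\cT$ of $K$. Each oriented edge $e$ of $K$, joined to the basepoint through $\cT$, determines an element of $\pi_1(K)$. Choose a word $u(e)$ representing the image of this element under $\phi$. We take $u(e)$ to be empty on $\cT$, and we assign inverse words to opposite orientations. Extend $u$ to edge paths by concatenation.

Identify $V$ with the fiber of $Y$ over the basepoint, and let $\cT_v$ be the lift of $\cT$ through $v$. The lift of $e$ that starts in $\cT_v$ ends in $\cT_{vu(e)}$. Define $b'$ to be $b(v,u(e))$ on this edge. For a cochain $c$ on $Y$ and an edge path $\gamma$ in $K$, write $c(v,\gamma)$ for the value of $c$ on the lift of $\gamma$ that starts in $\cT_v$. Then
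$$b'(v,\gamma) = b(v,u(\gamma)).$$
If $\gamma$ is the boundary of a 2-cell of $K$, then $u(\gamma)$ is trivial in $G$. As $K$ has finitely many 2-cells, Lemma~\ref{area} bounds $|\delta b'|$ by a constant times $|\delta b|$.

For the second inequality, choose based loops $\tau_1,\dots,\tau_l$ that generate $\ker\phi$, and for each $s \in S$ choose a based loop $\gamma_s$ with $\phi(\gamma_s) = s$. The words $u(\tau_j)$ and $u(\gamma_s)s^{-1}$ are trivial in $G$, so Lemma~\ref{area} applies to them. Let $z' \in Z^1(Y;M)$. At most $\ell\,|b'-z'|$ lifts of a given loop of length $\ell$ use an edge on which $b'$ and $z'$ differ. Hence there is a set $W \subseteq V$ with
$$|W| \leq C'\bigl(|b'-z'| + |\delta b|\bigr),$$
where $C'$ depends only on the choices above, such that
$$z'(v,\tau_j) = 0 \quad \text{and} \quad z'(v,\gamma_s) = b(v,s) \qquad \text{for all } v \notin W \text{ and all } j,s.$$

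If $W = V$, then $C'(|b'-z'|+|\delta b|) \geq N$. Otherwise choose $v_0 \notin W$. Since $z'$ is a cocycle, $z'(v,\gamma)$ depends only on $v$ and the homotopy class of the based loop $\gamma$. The group $\ker\phi$ fixes $v_0$, so $\tau \mapsto z'(v_0,\tau)$ is a homomorphism on $\ker\phi$. It vanishes on the $\tau_j$ and is therefore zero. For all $\gamma \in \pi_1(K)$ and $\tau \in \ker\phi$, it follows that
$$z'(v_0\gamma,\tau) = z'(v_0,\gamma\tau\gamma^{-1}) = 0.$$
The action on $V$ is transitive, so $z'(v,\tau) = 0$ for every $v \in V$.

Define $z \in C^1(X;M)$ by $z(v,s) = z'(v,\gamma_s)$. Substituting $\gamma_s$ for each $s$ in a relator gives an element of $\ker\phi$, so $z$ is a cocycle. It agrees with $b$ on every edge $(v,s)$ with $v \notin W$. Thus $\dist(b,Z^1(X;M)) \leq |S||W|$. In either case the required inequality holds, with a constant independent of $X$, $b$ and $M$.
\end{proof}

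\section{Main Theorem}

We can now assemble the examples.

\begin{Th} \label{main}
Let $p$ be a prime. There is a torsion-free hyperbolic group $H$ with property (T) such that the following holds for every finite connected 2-complex $K$ with $\pi_1(K) \cong H$. There are constants $C,c>0$, regular covers $Y_k$ of $K$ whose degrees $N_k$ are powers of $p$ tending to infinity, and cochains $b_k \in C^1(Y_k;\F_p)$ such that
$$|\delta b_k| \leq C \qquad \text{and} \qquad \dist\bigl(b_k, Z^1(Y_k;M)\bigr) \geq cN_k$$
for every abelian group $M$ containing $\F_p$.
\end{Th}

\begin{proof}
Apply Theorem~\ref{rips} to the group $G_0$ of Section 4. We obtain a torsion-free hyperbolic group $H$ and a surjection $\phi\colon H \to G_0$ whose kernel is Kazhdan, and hence finitely generated. Both $\ker\phi$ and $G_0$ have property (T), so $H$ does as well.

Let $Y_k$ be the regular cover of $K$ corresponding to $H \to G_0 \to Q_k$. Its degree is $N_k = p^{8k}$. Apply Lemma~\ref{transfer} to the cochain on $X_k$ from Proposition~\ref{one cell}. This gives $b_k \in C^1(Y_k;\F_p)$ with $|\delta b_k| \leq C$ and
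$$\dist\bigl(b_k,Z^1(Y_k;M)\bigr) \geq \frac{N_k}{2C} - 1,$$
where $C$ does not depend on $k$ or $M$. After discarding the finitely many $k$ with $N_k < 4C$, we may take $c = 1/(4C)$.
\end{proof}

\begin{remark}
The covers $Y_k$ do not converge to the universal cover, since the kernel of $H \to \Gamma$ lies in all of their fundamental groups, and we make no claim that $G_0$ or $H$ is residually finite. For $K_0$, Corollary~\ref{persist} below shows that further covers do not restore expansion. The construction depends on the prime $p$. It also relies on the subgroups $L$ and $L'$, which act trivially on the vertices, so it gives no information on whether the covers of a presentation complex of $\Gamma$ itself expand over $\F_p$.
\end{remark}

\section{Expansion That Does Follow from Property (T)}

The cochains in Theorem~\ref{main} have large support and take values in a torsion group. In this section we show that neither feature can be avoided.

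Fix a finite presentation $\langle S \mid R\rangle$ of a Kazhdan group $G$, with $n = |S| \geq 1$, and let $\kappa \leq 1$ be as in Theorem~\ref{ozawa}. All constants below depend only on the presentation. Let $Y$ be a connected cover of the presentation complex of finite degree $N$, with vertex set $V$. Let $b \in C^1(Y;M)$, and write
$$D = |\delta b|, \qquad \|b\| = \dist\bigl(b,B^1(Y;M)\bigr).$$

For $\varphi\colon V \to \mathbb{C}$, let $\cE_0(\varphi) = \sum_{v,s}|\varphi(v)-\varphi(vs)|^2$, where $v$ ranges over $V$ and $s$ over $S$. The spectral gap on $\ell^2(V)$ says that
\begin{equation} \label{poincare}
\sum_v|\varphi(v)|^2 - \frac1N\Bigl|\sum_v\varphi(v)\Bigr|^2 \leq \frac1\kappa\,\cE_0(\varphi).
\end{equation}
If $\varphi$ is supported on at most $N/2$ vertices, then the Cauchy--Schwarz inequality gives
\begin{equation} \label{half}
\sum_v|\varphi(v)|^2 \leq \frac2\kappa\,\cE_0(\varphi).
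\end{equation}

Given a unitary representation $\rho$ of $M$ on a Hilbert space $\cH$, the free group $F$ on $S$ acts unitarily on $\ell^2(V;\cH)$ by
$$(wf)(v) = \rho(b(v,w))f(vw).$$
We define the \emph{energy} of $f$ to be
$$\cE(f) = \langle\Delta f,f\rangle = \sum_{v,s}\|f(v) - \rho(b(v,s))f(vs)\|^2.$$
This action need not factor through $G$, but each relator acts trivially away from at most $D$ vertices. As a result, averaging still reduces the energy, up to an error proportional to $D$. The method of averaging in an approximate action of a Kazhdan group and then rounding is due to Kun \cite{Kun}. Put $A = 1-\Delta/(4n)$ and $\theta = 1-\kappa/(4n)$.

\begin{Lemma} \label{smooth}
There is a constant $C_1$ such that the following holds. Suppose that $\|f(v)\| \leq 1$ for all $v$, and let $f_j = A^jf$. Then $\|f_j(v)\| \leq 1$ for all $v$, and
$$\cE(f_j) \leq \theta^j\cE(f) + C_1D, \qquad \|f_j-f\|^2 \leq j^2\cE(f).$$
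\end{Lemma}

\begin{proof}
The pointwise bound holds because $A$ is a convex combination of elements of $F$. Lift the elements $x_i$ of Theorem~\ref{ozawa} to $\R[F]$. The kernel of $\R[F] \to \R[G]$ is the ideal generated by the elements $r-1$ with $r \in R$. So in $\R[F]$ there is a finite expression
$$\Delta^2 - \kappa\Delta - \sum_i x_i^*x_i = \sum_l t_l\,u_l(r_l-1)w_l,$$
with $t_l \in \R$, $u_l,w_l \in F$ and $r_l \in R$. For $r \in R$ and any $g \in \ell^2(V;\cH)$ we have $((r-1)g)(v) = (\rho(\delta b(v,r))-1)g(v)$, which vanishes at all but at most $D$ vertices. Hence, if $\|g(v)\| \leq 1$ for all $v$, then
$$\|\Delta g\|^2 \geq \kappa\,\cE(g) - C_0D, \qquad \text{where } C_0 = 2\sum_l|t_l|.$$
Since $0 \leq A \leq 1$ and $A$ commutes with $\Delta$, we have $A\Delta A \leq \Delta A = \Delta - \Delta^2/(4n)$. Therefore $\cE(Ag) \leq \theta\,\cE(g) + C_0D/(4n)$. Iterating gives the first inequality for any $C_1 \geq C_0/\kappa$. The second follows from
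$$\|f_{i+1}-f_i\|^2 \leq \frac{\|\Delta f\|^2}{(4n)^2} \leq \cE(f)$$
and the triangle inequality.
\end{proof}

To return from functions to cochains we use the regular representation of $M$ on $\ell^2(M)$. In this case we write $f(v,x)$ for $f(v)(x)$, and
$$\cE(f) = \sum_{v,s}\sum_{x \in M}|f(v,x) - f(vs,x+b(v,s))|^2.$$
Let $\mu_f(v) = \max_x|f(v,x)|$.

\begin{Lemma} \label{round}
If $f \in \ell^2(V;\ell^2(M))$ and $\|f(v)\| \leq 1$ for all $v$, then
$$\|b\| \leq 25\,\cE(f) + 2n\,\bigl|\{v : \mu_f(v) < \tfrac45\}\bigr|.$$
\end{Lemma}

\begin{proof}
Choose $\sigma(v) \in M$ with $|f(v,\sigma(v))| = \mu_f(v)$. Let $(v,s)$ be an edge on which $b \neq \delta\sigma$, so that $\sigma(vs) \neq \sigma(v)+b(v,s)$. Suppose that $\mu_f \geq 4/5$ at both of its endpoints. Since $\|f(vs)\| \leq 1$, we have $|f(vs,\sigma(v)+b(v,s))| \leq 3/5$, and the edge contributes at least $1/25$ to the energy. Every other edge on which $b \neq \delta\sigma$ has an endpoint with $\mu_f < 4/5$, and each vertex lies on at most $2n$ edges.
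\end{proof}

\begin{Prop} \label{small}
There are constants $\eta>0$ and $C$ such that, for every $Y$, $M$ and $b$ as above, $\|b\| \leq \eta N$ implies $\|b\| \leq C|\delta b|$.
\end{Prop}

\begin{proof}
Let $C_2 = 25+100n/\kappa$. Choose $j$ with $2C_2\theta^j \leq 1/2$, and put $\eta = \frac14(2n+1)^{-j}$. After adding a coboundary we may assume that $|b| = \|b\| \leq \eta N$.

For every $v$, let $f(v) \in \ell^2(M)$ be the indicator function of $0$. Then $\cE(f) = 2|b|$. We have $f_j(v) = f(v)$ unless $v$ is within distance $j$ of an endpoint of an edge in $\supp b$. So $\varphi = 1-\mu_{f_j}$ is supported on at most $2(2n+1)^j|b| \leq N/2$ vertices. The supremum norm on $\ell^2(M)$ is translation invariant and is bounded by the $\ell^2$-norm, so $\cE_0(\varphi) \leq \cE(f_j)$. By \eqref{half}, at most $50\,\cE(f_j)/\kappa$ vertices have $\varphi > 1/5$. Lemmas~\ref{round} and~\ref{smooth} now give
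$$|b| \leq C_2\,\cE(f_j) \leq \tfrac12|b| + C_1C_2D.$$
Thus $\|b\| \leq 2C_1C_2D$.
\end{proof}

When $\delta b = 0$, this is a linear lower bound on the cosystole, as in \cite{CL}. It shows that the failure found in Section 4 persists in all further covers.

\begin{Cor} \label{persist}
There is $\eta>0$ with the following property. Let $X$ be any finite connected cover of $X_k$, let $N$ be its degree over $K_0$, and let $b'$ be the pullback to $X$ of the cochain in Proposition~\ref{one cell}. Then $|\delta b'| = N/p^{8k}$ and $\dist(b',Z^1(X;\F_p)) > \eta N$.
\end{Cor}

\begin{proof}
The first assertion holds because $X \to X_k$ has degree $N/p^{8k}$. Take $\eta$ from Proposition~\ref{small}, applied to the presentation of $\Lambda$. Deleting from $X$ the 2-cells labeled by $r_0$ gives a connected cover of the presentation complex of $\Lambda$. If $z \in Z^1(X;\F_p)$, then $b'-z$ is a cocycle on this cover. If $|b'-z| \leq \eta N$, it is therefore the coboundary of a function on the vertices. This would give $\delta b' = 0$ on all of $X$, a contradiction.
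\end{proof}

For torsion-free coefficients we remove the smallness assumption by a continuity argument on the dual group. Given a character $\chi$ of $M$, write $\cE_\chi$ for the energy associated with $\rho = \chi$, and let
$$e(\chi) = \min\{\cE_\chi(\xi) : \xi\colon V \to \mathbb{C},\ |\xi(v)| = 1 \text{ for all } v\}.$$

\begin{Lemma} \label{character gap}
There are positive constants $\eta'$ and $C_3$ such that $e(\chi) \leq \eta'N$ implies $e(\chi) \leq C_3D$.
\end{Lemma}

\begin{proof}
Let $C_4 = 4+256n/\kappa$. Choose $j \geq 1$ with $C_4\theta^j \leq 1/2$, and put $\eta' = 1/(32j^2)$. Let $\xi$ attain the minimum $e = e(\chi) \leq \eta'N$, and let $\xi_j = A^j\xi$. The function $\varphi = \max(\frac34-|\xi_j|,0)$ is supported where $|\xi_j-\xi| > 1/4$. By Lemma~\ref{smooth}, there are at most $16j^2e \leq N/2$ such vertices. Since $\cE_0(\varphi) \leq \cE_\chi(\xi_j)$, inequality \eqref{half} shows that the set $W = \{v : |\xi_j(v)| < 1/2\}$ has at most $32\,\cE_\chi(\xi_j)/\kappa$ elements.

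Let $\xi'$ be $1$ on $W$ and $\xi_j/|\xi_j|$ elsewhere. The map $z \mapsto z/|z|$ commutes with rotations and is 2-Lipschitz on $\{|z| \geq 1/2\}$. At most $2n|W|$ edges meet $W$, and each contributes at most 4 to $\cE_\chi(\xi')$. Hence
$$e \leq \cE_\chi(\xi') \leq 4\,\cE_\chi(\xi_j) + 8n|W| \leq C_4\,\cE_\chi(\xi_j) \leq \tfrac12e + C_1C_4D,$$
and the lemma follows.
\end{proof}

The next proof passes from information about every character to information about $b$ itself. For exact cocycles this is the content of a theorem of Moore and Schmidt \cite{MS}. Our quantitative argument uses the Fourier identity from the analysis of linearity testing in \cite{BCHKS}.

\begin{Prop} \label{torsion-free}
There is a constant $C$ such that $\|b\| \leq C|\delta b|$ for every $Y$, every torsion-free abelian group $M$ and every $b \in C^1(Y;M)$.
\end{Prop}

\begin{proof}
If $C_3D \geq \eta'N$, then $\|b\| \leq nN \leq (nC_3/\eta')D$. So assume that $C_3D < \eta'N$. Replacing $M$ by the subgroup generated by the values of $b$ cannot decrease $\|b\|$. We may therefore assume that $M$ is free abelian of finite rank. Its dual group $\widehat M$ is a torus, which we equip with Haar probability measure.

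The function $e$ is continuous on $\widehat M$, being the minimum over a compact set of a jointly continuous function. It vanishes at the trivial character, and by Lemma~\ref{character gap} it takes no value in $(C_3D,\eta'N]$. Since $\widehat M$ is connected, $e(\chi) \leq C_3D$ for all $\chi$.

Fix any $B > C_3D$. Choose functions $\xi_\chi$ of modulus one on $V$, depending measurably on $\chi$, with $\cE_\chi(\xi_\chi) < B$. This is possible because the inequality is open in $\chi$ for a fixed function, so finitely many functions suffice by compactness. For $\chi,\psi \in \widehat M$, let
$$\zeta_{\chi,\psi} = \xi_{\chi\psi}\,\overline{\xi_\chi}\,\overline{\xi_\psi}.$$
On each edge the three twisting factors cancel, so $|\zeta_{\chi,\psi}(v)-\zeta_{\chi,\psi}(vs)|$ is at most the sum of the three twisted differences. Hence $\cE_0(\zeta_{\chi,\psi}) \leq 9B$, and \eqref{poincare} gives
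$$\frac1N\sum_{v,w \in V}\zeta_{\chi,\psi}(v)\,\overline{\zeta_{\chi,\psi}(w)} \geq N - \frac{9B}{\kappa}.$$
Integrate over $\chi$ and $\psi$, and choose a vertex $w$ for which the real part of the resulting sum over $v$ is at least its average. Multiplying each $\xi_\chi$ by the constant $\overline{\xi_\chi(w)}$ does not change its energy. After doing so, we have
\begin{equation} \label{almost linear}
\sum_v\Real\iint\zeta_{\chi,\psi}(v)\,d\chi\,d\psi \geq N - \frac{9B}{\kappa}.
\end{equation}

Define $f(v,x) = \int\xi_\chi(v)\chi(x)\,d\chi$ for $v \in V$ and $x \in M$. By Parseval's identity, $\|f(v)\| = 1$ for all $v$, and
$$\cE(f) = \int\cE_\chi(\xi_\chi)\,d\chi \leq B.$$
Substituting the Fourier expansion $\xi_{\chi\psi}(v) = \sum_x f(v,x)\overline{\chi(x)\psi(x)}$, which converges in $L^2$, we find that
$$\Bigl|\iint\zeta_{\chi,\psi}(v)\,d\chi\,d\psi\Bigr| = \Bigl|\sum_x f(v,x)\,\overline{f(v,x)}^{\,2}\Bigr| \leq \mu_f(v).$$
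So \eqref{almost linear} gives $\sum_v(1-\mu_f(v)) \leq 9B/\kappa$, and at most $45B/\kappa$ vertices have $\mu_f < 4/5$. By Lemma~\ref{round}, $\|b\| \leq (25+90n/\kappa)B$. Letting $B$ decrease to $C_3D$ completes the proof.
\end{proof}

Together with Theorem~\ref{main}, this determines the coefficient groups over which property (T) implies expansion in the sense of Definition~\ref{expands}.

\begin{Th} \label{classification}
For an abelian group $M$, the following are equivalent.
\begin{enumerate}
\item For every finite connected 2-complex $K$ with Kazhdan fundamental group, there is a constant $C$ such that $\dist(b,Z^1(Y;M)) \leq C|\delta b|$ for all finite connected covers $Y$ of $K$ and all $b \in C^1(Y;M)$.
\item $M$ is torsion-free.
\end{enumerate}
\end{Th}

\begin{proof}
If $M$ is not torsion-free, then it contains a copy of $\F_p$ for some prime $p$, and (1) fails by Theorem~\ref{main}.

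Suppose that $M$ is torsion-free, and let $\cT$ be a spanning tree of $K$. After adding a coboundary we may assume that $b$ vanishes on every lift of $\cT$. Collapsing these lifts gives a cover of the presentation complex $K/\cT$. The cochain $b$ descends to this cover, with the same values of $\delta b$, and every coboundary there pulls back to a coboundary on $Y$. Proposition~\ref{torsion-free} therefore gives
$$\dist\bigl(b,Z^1(Y;M)\bigr) \leq \dist\bigl(b,B^1(Y;M)\bigr) \leq C|\delta b|,$$
where $C$ depends only on $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} U. Bader and R. Sauer, \emph{Uniform waist inequalities in codimension two for manifolds with Kazhdan fundamental group}, arXiv:2407.19783.

\bibitem{BSsurvey} U. Bader and R. Sauer, \emph{Higher property T and below-rank phenomena of lattices}, arXiv:2511.20192.

\bibitem{BL} O. Becker and A. Lubotzky, \emph{Group stability and Property (T)}, J. Funct. Anal. 278 (2020), 108298.

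\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory 42 (1996), 1781--1795.

\bibitem{BHR} E. Ben-Sasson, P. Harsha and S. Raskhodnikova, \emph{Some 3CNF properties are hard to test}, SIAM J. Comput. 35 (2005), 1--21.

\bibitem{CL} M. Chapman and A. Lubotzky, \emph{Stability of homomorphisms, coverings and cocycles II: Examples, applications and open problems}, arXiv:2311.06706.

\bibitem{DD} Y. Dikstein and I. Dinur, \emph{Coboundary and cosystolic expansion without dependence on dimension or degree}, arXiv:2304.01608.

\bibitem{DKW} D. Dotterrer, T. Kaufman and U. Wagner, \emph{On expansion and topological overlap}, Geom. Dedicata 195 (2018), 307--317.

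\bibitem{EK} S. Evra and T. Kaufman, \emph{Bounded degree cosystolic expanders of every dimension}, Proceedings of the 48th ACM Symposium on Theory of Computing (2016), 36--48.

\bibitem{Gromov} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry}, Geom. Funct. Anal. 20 (2010), 416--526.

\bibitem{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky, \emph{Isoperimetric inequalities for Ramanujan complexes and topological expanders}, Geom. Funct. Anal. 26 (2016), 250--287.

\bibitem{Kun} G. Kun, \emph{On sofic approximations of Property (T) groups}, arXiv:1606.04471.

\bibitem{LM} N. Linial and R. Meshulam, \emph{Homological connectivity of random 2-complexes}, Combinatorica 26 (2006), 475--487.

\bibitem{Lub} A. Lubotzky, \emph{High dimensional expanders}, arXiv:1712.02526.

\bibitem{MS} C. C. Moore and K. Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. (3) 40 (1980), 443--475.

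\bibitem{OW} Y. Ollivier and D. T. Wise, \emph{Kazhdan groups with infinite outer automorphism group}, Trans. Amer. Math. Soc. 359 (2007), 1959--1976.

\bibitem{OAI} OpenAI, \emph{Bounded-degree coboundary expanders in every dimension}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Ozawa} N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem{SS} M. Sipser and D. A. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\bibitem{Tanner} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory 27 (1981), 533--547.

\end{thebibliography}

\end{document}
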